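\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\detf}{\operatorname{det}_4}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Weyl asymptotics of the propagating modes]{Weyl asymptotics of the propagating modes of elastic and electromagnetic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

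\begin{document}

\begin{abstract}
We prove a Weyl law for the number of propagating modes of a closed isotropic waveguide, elastic or electromagnetic, with a Lipschitz cross-section and bounded measurable coefficients. The backward modes have density zero. We also find the limiting distribution of the complex wavenumbers, and show that the law can fail in anisotropic media.
\end{abstract}
\maketitle

\section{Introduction}

The goal of this paper is to count the waves that a closed waveguide can carry at a high frequency. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with outer normal $\mathbf n$. We look for fields $e^{\i(\beta x_3-\omega t)}u(x)$, $x\in\Omega$, in the cylinder $\Omega\times\R$. Set $\nabla_\beta=(\partial_1,\partial_2,\i\beta)$. The electromagnetic problem is
\begin{equation}\label{Max}
\begin{cases}
\nabla_\beta\times E=\i\omega\mu H,\quad \nabla_\beta\times H=-\i\omega\varepsilon E&\text{in }\Omega,\\
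\mathbf n\times E=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The elastic one, written for the velocity $v$ and the stress $\tau$, is
\begin{equation}\label{El}
\begin{cases}
\nabla_\beta\cdot\tau=-\i\omega\rho v,\quad \mathcal C\sym\nabla_\beta v=-\i\omega\tau&\text{in }\Omega,\\
v=0\ \text{ on }\Gamma,\quad \tau\mathbf n=0&\text{on }\partial\Omega\setminus\Gamma,
\end{cases}
\end{equation}
where $\mathcal Ce=\lambda(\tr e)I+2\mu e$, and $\Gamma\subset\partial\Omega$ is closed and possibly empty. We assume only that the scalar functions $\varepsilon,\mu$ in \eqref{Max}, and $\rho,\mu,3\lambda+2\mu$ in \eqref{El}, are measurable and lie between two positive constants. The wave speeds are $c_1=c_2=(\varepsilon\mu)^{-1/2}$ in the first case, and
\[
c_1=c_2=\sqrt{\mu/\rho},\qquad c_3=\sqrt{(\lambda+2\mu)/\rho}
\]
in the second. Both problems can be written as
\begin{equation}\label{pencil}
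(P+\beta A_3)u=\omega Qu,
\end{equation}
where $P$ is a self-adjoint first order operator on $\Omega$, $A_3$ is a constant Hermitian matrix, and the matrix $Q(x)>0$ describes the medium; see Section~\ref{sec_ver}.

Fix $\omega>0$. We call $\beta\in\C$ a \emph{wavenumber} if \eqref{pencil} has a solution $u\ne0$. The solution is a \emph{propagating mode} if $\beta$ is real. For a fixed real $\beta$, \eqref{pencil} is a self-adjoint problem for $\omega$, and its eigenvalues form the dispersion curves $\omega_j(\beta)$. For a fixed $\omega$, the problem for $\beta$ is not self-adjoint, because $A_3$ is indefinite.

The spectral theory of elastic cylinders with a general cross-section was developed by Kostyuchenko and Orazov \cite{KO}, and further by Shkalikov and Shkred \cite{SS}; see also \cite{Sh} and the book \cite{SK}. Completeness of the electromagnetic modes was studied by Delitsyn \cite{De}, and by Halla and Monk \cite{HM}. For piecewise constant media, Shestopalov and Smirnov \cite{ShS} showed that the wavenumbers lie in a strip and that finitely many are real.

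Let $M(\omega)$ be the number of cut-off frequencies in $(0,\omega]$, that is, of the eigenvalues of \eqref{pencil} with $\beta=0$ in that interval. A dispersion curve which starts below the level $\omega$ must cross that level for some $\beta>0$ and for some $\beta<0$. This gives the classical lower bound $2M(\omega)$ for the number of propagating modes, when $\omega$ is not a cut-off frequency; cf.\ \cite{KO,SK}. Equality would hold if the curves were increasing in $|\beta|$. They need not be, even for a homogeneous elastic plate \cite{TU} or for a circular pipe containing a dielectric rod \cite{CW}. Their decreasing parts correspond to \emph{backward} modes, whose phase and energy travel in opposite directions. The self-adjoint Weyl law, which is known for rough coefficients as well \cite{BS}, controls only the difference between the numbers of forward and backward modes. We are not aware of a matching upper bound for their sum, even for a homogeneous elastic rod with a general smooth cross-section.

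We need to specify how the modes are counted. The \emph{geometric} multiplicity of $\beta$ is the dimension of the space of solutions of \eqref{pencil}. The \emph{algebraic} one also counts the associated vectors: it is the total length of a canonical system of Jordan chains \cite{GS}. Let $N(\omega)$ and $N^{\rm alg}(\omega)$ be the numbers of real wavenumbers counted in these two ways. Up to a positive factor, the energy flux of a mode is $\langle A_3u,u\rangle$. For real $\beta\ne0$, let $\kappa_+,\kappa_-,\kappa_0$ be the numbers of positive, negative and zero squares of the form $\beta\langle A_3u,u\rangle$ on the space of solutions. The number of forward modes is $N^+(\omega)=\sum_\beta\kappa_+$. Thus $N^+\le N\le N^{\rm alg}$.

\begin{theorem}\label{thm1}
For each of the problems \eqref{Max} and \eqref{El},
\begin{equation}\label{weyl}
N(\omega)=2M(\omega)+o(\omega^2)=\frac{\omega^2}{2\pi}\int_\Omega\sum_j\frac{\d x}{c_j(x)^2}+o(\omega^2),\qquad\omega\to\infty .
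\end{equation}
The same formula holds for $N^+(\omega)$ and for $N^{\rm alg}(\omega)$. In particular, the number of backward modes is $o(\omega^2)$.
\end{theorem}

No frequencies are excluded here. The coefficient of $\omega^2$ is
\[
\frac1\pi\int_\Omega\varepsilon\mu\,\d x\quad\text{for \eqref{Max}},\qquad
\frac1{2\pi}\int_\Omega\rho\Big(\frac2\mu+\frac1{\lambda+2\mu}\Big)\d x\quad\text{for \eqref{El}}.
\]
We obtain the upper bound by counting all wavenumbers, real or not.

\begin{theorem}\label{thm2}
For both problems and for every $\varphi\in C_c(\C)$,
\[
\lim_{\omega\to\infty}\frac1{\omega^2}\sum_\beta\varphi\Big(\frac\beta\omega\Big)=\frac1{4\pi^2}\sum_{j,\pm}\int_\Omega\int_{\R^2}\varphi\Big(\pm\sqrt{c_j(x)^{-2}-|\xi|^2}\Big)\,\d\xi\,\d x,
\]
where the wavenumbers are repeated according to their algebraic multiplicities.
\end{theorem}

To prove Theorem~\ref{thm2}, we bound a regularized determinant from above everywhere, compute its asymptotics at two points, and apply the maximum principle. This way of counting zeros comes from the theory of non-self-adjoint Toeplitz matrices \cite{Wi,Ti}, and it is used for semiclassical operators in \cite{HS}. A pseudodifferential calculus is not available under our assumptions, so we test operators on plane waves instead. The price is that we get no rate for the remainders.

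Section~\ref{sec_model} contains two model computations. In Section~\ref{sec_main} we prove both theorems under four assumptions on $P$, which we verify in Section~\ref{sec_ver}. In Section~\ref{sec_aniso} we show that isotropy cannot simply be dropped.

\section{Two model problems}\label{sec_model}

\subsection{Two coupled modes}
Let $a>0$, and consider the dispersion curves $\omega^2=\omega_0^2+\beta^2\pm2a\beta$, which have a common cut-off frequency $\omega_0>a$. With $t=\omega^2-\omega_0^2$, the wavenumbers are
\[
\beta=\pm a\pm\sqrt{a^2+t}.
\]
For $-a^2<t<0$ there is no cut-off frequency below $\omega$, but there are four real wavenumbers, two of them backward. For $t<-a^2$ all four are non-real. The cut-off count does not detect this change. A count of the roots in a complex neighborhood of the real axis includes all four in both cases.

\subsection{Plane waves}
Let $A_1,A_2,A_3$ be Hermitian $m\times m$ matrices such that $A(\zeta)=\sum\zeta_jA_j$ has constant rank on $\R^3\setminus0$. The non-zero eigenvalues of $A(\zeta)$ then have modulus at least $|\zeta|/C$. Let $Q(x)$ be measurable and Hermitian, with $1/C\le Q\le C$. Write $\zeta=(\xi,b)$ and
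\[
\eta_b(x,\xi)=Q(x)^{-1/2}A(\xi,b)Q(x)^{-1/2}.
\]
Below, $\iint$ denotes integration over $\Omega\times\R^2$ with respect to $\d x\,\d\xi$. We introduce a function on $\R$ and a measure on $\C$:
\[
V(b)=\iint\#\{\text{eigenvalues of $\eta_b$ in }(0,1]\},\qquad
\nu=\iint\sum_{b:\ \det(A(\xi,b)-Q(x))=0}\delta_b .
\]
Eigenvalues and roots are counted with multiplicity. For fixed $x$ and real $b$, the polynomial $\det(\eta_b-I)$ in $\xi$ does not vanish for large $|\xi|$. Hence $1$ is an eigenvalue of $\eta_b$ only on a set of measure zero, and $V$ is continuous by dominated convergence.

In the problems \eqref{Max} and \eqref{El}, the non-zero eigenvalues of $\eta_b$ are $\pm c_j(x)|\zeta|$. We call this the \emph{isotropic case}.

\begin{prop}\label{pr_model}
In the isotropic case, $\nu$ is supported in the union of $\i\R$ and a bounded real interval. Moreover,
\[
V(b)=\pi\int_\Omega\sum_j\big(c_j^{-2}-b^2\big)_+\d x,\qquad \nu(\R)=2V(0).
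\]
\end{prop}

\begin{proof}
We have $\det(\eta_b-I)=(-1)^m\prod_j\big(1-c_j^2(|\xi|^2+b^2)\big)$ for real $b$, and therefore for all $b$. The roots are $\pm(c_j^{-2}-|\xi|^2)^{1/2}$. They are real when $\xi$ lies in a disk of area $\pi c_j^{-2}$, and imaginary otherwise. The formula for $V$ is immediate.
\end{proof}

The function $V$ will give the lower bound in Theorem~\ref{thm1}, and $\nu$ will give the upper one. The two bounds agree because $\nu(\R)=2V(0)$.

\section{Wavenumbers of a first order system}\label{sec_main}

\subsection{The assumptions}
Let $A$ and $Q$ be as in Section~\ref{sec_model}. We do not assume isotropy unless we say so. Let $P$ be a self-adjoint operator in $\HH=L^2(\Omega;\C^m)$, let $\Pi$ be the orthogonal projection onto $\ker P$, and let $\Pi'=I-\Pi$. The kernel may be infinite dimensional. Set $a(\xi)=A(\xi,0)$. We assume the following.

\begin{itemize}
\item[(H1)] $P$ extends the operator $-\i(A_1\partial_1+A_2\partial_2)$ defined on $C_0^\infty(\Omega;\C^m)$.
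\item[(H2)] The projection $\mathbf 1_{(0,r]}(|P|)$ has finite rank for every $r$, and
\[
\rank\mathbf 1_{(0,r]}(|P|)=(2\pi)^{-2}\iint\rank\mathbf 1_{(0,r]}(|a|)+o(r^2),\qquad r\to\infty.
\]
\item[(H3)] $\Pi A_3\Pi$ has finite rank.
\item[(H4)] There are $c,\beta_0>0$ such that, for real $\beta$ with $|\beta|\ge\beta_0$, the operator $P+\beta A_3$ has no spectrum in $\{0<|t|<c|\beta|\}$.
\end{itemize}

We put $h=1/\omega$ and $b=h\beta$, and always take $h$ small enough. We write $\|\cdot\|_p$ for the Schatten norms.

\subsection{Symbols and traces}
Let $T=(T_h)$ be a uniformly bounded family of operators in $\HH$. Define $\widetilde T_h$ in $\widetilde\HH=L^2(\R^2_\xi;\HH)$ by
\[
(\widetilde T_hf)(\xi)=e^{-\i x\cdot\xi/h}\,T_h\big(e^{\i x\cdot\xi/h}f(\xi)\big).
\]
We write $T\in\A$ if $\widetilde T_h$ and $\widetilde T_h^*$ converge strongly, as $h\to0$, to multiplication by a bounded measurable matrix function $\sigma(T)(x,\xi)$ and to its adjoint. We call $\sigma(T)$ the symbol of $T$.

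On bounded sets, strong convergence is preserved by products and by uniform limits. Hence $\A$ is a unital $C^*$-algebra with the norm $\sup_h\|T_h\|$, and $\sigma$ is a $*$-homomorphism. In particular, continuous functions of self-adjoint elements of $\A$ belong to $\A$. So does the inverse of an element of $\A$, if it is uniformly bounded. A multiplication by a bounded matrix function of $x$ is its own symbol.

Let $e_1,\dots,e_m$ be the standard basis of $\C^m$. By the Plancherel formula,
\begin{equation}\label{planch}
\sum_l\int_{\R^2}\big\|T_h(e^{\i x\cdot\xi/h}e_l)\big\|^2\d\xi=(2\pi h)^2\|T_h\|_2^2 .
\end{equation}

\begin{prop}\label{pr_symb}
\emph{(a)} If $g$ is bounded and continuous, or if $g=\mathbf 1_{[-R,R]}$ with $R>0$, then $g(hP)\in\A$ and its symbol is $g(a)$.

\emph{(b)} A uniformly bounded family of uniformly bounded rank belongs to $\A$, and its symbol is $0$.

\emph{(c)} $\Pi\in\A$, and $\sigma(\Pi)$ is the orthogonal projection onto $\ker a$.
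\end{prop}

\begin{proof}
Let $\mathcal D$ be the span of the functions $\chi(\xi)\phi(x)e_l$ with $\chi\in C_0^\infty(\R^2)$ and $\phi\in C_0^\infty(\Omega)$. It is a core for multiplication by $a$ in $\widetilde\HH$. By (H1), the self-adjoint operator $e^{-\i x\cdot\xi/h}hPe^{\i x\cdot\xi/h}$ sends $f\in\mathcal D$ to $af+O(h)$. It therefore converges to $a$ in the strong resolvent sense. Since $a$ is homogeneous, $\pm R$ are not eigenvalues of the limit. Now (a) follows from the standard consequences of this convergence \cite[Section~VIII.7]{RS}. Note that only (H1) was used so far.

Applying \eqref{planch} to $T_h\phi$, we get
\begin{equation}\label{small}
\|\widetilde T_hf\|\le C_f\,h\|T_h\|_2,\qquad f\in\mathcal D .
\end{equation}
This proves (b). By (H2), the projection $\mathbf 1_{[-\delta,\delta]}(hP)-\Pi$ has rank at most $C(1+\delta^2h^{-2})$. By (a) and \eqref{small},
\[
\limsup_{h\to0}\big\|\widetilde\Pi f-\mathbf 1_{[-\delta,\delta]}(a)f\big\|\le C_f\delta,\qquad f\in\mathcal D .
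\]
Letting $\delta\to0$ proves (c).
\end{proof}

Set $S=\Pi'(hP+\i)^{-1}$. Let $\K$ consist of the finite sums of families $BSB'$ with $B,B'\in\A$, and of families as in Proposition~\ref{pr_symb}(b). This is an ideal in $\A$. It is closed under adjoints, since $S^*=S(hP+\i)(hP-\i)^{-1}$. By (H2) and the constant rank condition,
\begin{equation}\label{schatten}
\|T_h\|_p^p\le C_ph^{-2}\quad(p>2),\qquad |\sigma(T)|\le C(1+|\xi|)^{-1},\qquad T\in\K .
\end{equation}

\begin{prop}\label{pr_trace}
If $T=T_1T_2T_3T_4$ with $T_j\in\K$, then
\begin{equation}\label{trace}
\lim_{h\to0}(2\pi h)^2\tr T=\iint\tr\sigma(T).
\end{equation}
\end{prop}

\begin{proof}
If $T_1$ has bounded rank, both sides vanish. So let $T_1=BSB'$. Then $\tr T=\tr(SX)$, where $X=B'T_2T_3T_4B$. By \eqref{schatten}, $\|X\|_1\le Ch^{-2}$ and $\sigma(X)$ is integrable. Let $F=\mathbf 1_{(0,R]}(h|P|)\in\A$. Since $\|(I-F)S\|\le1/R$, replacing $S$ by $FS$ changes both sides by $O(1/R)$, uniformly in $h$. It is therefore enough to prove \eqref{trace} for $T=FY$, where $Y\in\A$ and $R$ is fixed.

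Put
\[
\Phi_{h,l}(\xi)=e^{-\i x\cdot\xi/h}F(e^{\i x\cdot\xi/h}e_l),\qquad \Phi_l=\sigma(F)e_l .
\]
Since $F\in\A$, we have $\Phi_{h,l}\to\Phi_l$ in $L^2$ over every bounded set of $\xi$. By \eqref{planch} and (H2),
\[
\sum_l\|\Phi_{h,l}\|^2=(2\pi h)^2\rank F\to\sum_l\|\Phi_l\|^2 .
\]
Hence $\Phi_{h,l}\to\Phi_l$ in $\widetilde\HH$. By the polarized form of \eqref{planch},
\[
(2\pi h)^2\tr(FYF)=\sum_l\langle\widetilde Y_h\Phi_{h,l},\Phi_{h,l}\rangle\to\iint\tr\sigma(FYF).\qedhere
\]
\end{proof}

We use the regularized determinant $\detf$; see \cite[Chapter~9]{Si}. For $K$ of finite rank,
\[
\detf(I+K)=\det(I+K)\,e^{-\tr p(K)},\qquad p(s)=s-s^2/2+s^3/3 .
\]
It extends continuously to all $K$ with $\|K\|_4<\infty$, is holomorphic in $K$, and satisfies
\begin{equation}\label{detbound}
\log|\detf(I+K)|\le C\|K\|_4^4 .
\end{equation}

\begin{prop}\label{pr_det}
For $K\in\K$,
\[
\limsup_{h\to0}\,(2\pi h)^2\log|\detf(I+K)|\le\iint\log|\detf(I+\sigma(K))| .
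\]
If $(I+K)^{-1}$ is uniformly bounded, then the limit exists, is finite, and equals the right-hand side.
\end{prop}

\begin{proof}
Write $(I+K)^*(I+K)=I+Y$, where $Y=K+K^*+K^*K\in\K$. Let $q(K,K^*)$ be the sum of the monomials of degree at least four in $p(Y)$. Then
\begin{equation}\label{polar}
|\detf(I+K)|^2=\detf(I+Y)\,e^{\tr q(K,K^*)} .
\end{equation}
Indeed, for $K$ of finite rank this holds with $p(Y)-p(K)-p(K^*)$ in place of $q$. The terms of degree at most three have total trace zero, as we see by expanding
\[
\tr\log(I+Y)=\tr\log(I+K)+\tr\log(I+K^*)
\]
near $K=0$. The general case follows by continuity. The identity \eqref{polar} holds for the symbols as well, and Proposition~\ref{pr_trace} applies to $q(K,K^*)$.

For $0<\delta<1$, let $g_\delta(s)=\log\max(1+s,\delta)-p(s)$. Then
\begin{equation}\label{gdelta}
\log\detf(I+Y)\le\tr g_\delta(Y).
\end{equation}
The function $g_\delta(s)/s^4$ is continuous, so Proposition~\ref{pr_trace} applies to $g_\delta(Y)$. Let first $h\to0$, and then let $\delta\to0$ using monotone convergence. This proves the inequality. If $(I+K)^{-1}$ is uniformly bounded, then $I+Y\ge\delta$ for some fixed $\delta$. In that case \eqref{gdelta} is an equality, both for $Y$ and for its symbol.
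\end{proof}

\subsection{Analysis of the determinant and the proof of Theorem~\ref{thm2}}\label{sec_det}
For $b\in\C$ and $z\ne0$, let
\[
L(b,z)=hP+bA_3-zQ .
\]
The wavenumbers are the numbers $b/h$ for which $L(b,1)$ has a kernel. The operator $W=\Pi+S$ maps $\HH$ bijectively onto the domain of $P$. Since $hPW=\Pi'-\i S$, we have
\begin{equation}\label{factor}
L(b,z)W=G(b,z)\big(I+K(b,z)\big),
\end{equation}
where
\begin{align*}
G(b,z)&=\Pi'+\Pi'(bA_3-zQ)\Pi-z\Pi Q\Pi,\\
K(b,z)&=G(b,z)^{-1}\big(b\,\Pi A_3\Pi+(bA_3-zQ-\i)S\big).
\end{align*}
Here $G$ is block triangular on $\Ran\Pi\oplus\Ran\Pi'$, with diagonal blocks $-z\Pi Q\Pi$ and $I$. Its inverse is therefore uniformly bounded and affine in $b$. By (H3), $K$ is a polynomial in $b$ with coefficients in $\K$.

Suppose that, for some fixed $b$ and $z$, the inverse $L^{-1}$ is uniformly bounded. Then so is $hPL^{-1}$. Since $W^{-1}=\Pi+\Pi'(hP+\i)$, it follows that
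\begin{equation}\label{inv}
(I+K)^{-1}=W^{-1}L^{-1}G\quad\text{is uniformly bounded.}
\end{equation}

For real $b$, introduce the self-adjoint operator
\[
H_b=Q^{-1/2}(hP+bA_3)Q^{-1/2},\qquad L(b,z)=Q^{1/2}(H_b-z)Q^{1/2}.
\]
A self-adjoint operator $T$ has no spectrum in $\{0<|t|<\delta\}$ exactly when $\|Tu\|\ge\delta\dist(u,\ker T)$. In this form the property passes to $Q^{-1/2}TQ^{-1/2}$, with $\delta$ replaced by $\delta/\|Q\|$. So (H4) gives a constant $c'>0$ such that
\begin{equation}\label{gap}
H_b\text{ has no spectrum in }\{0<|t|<c'|b|\},\qquad |b|\ge h\beta_0 .
\end{equation}
Fix $b_0\ge2/c'$. For real $b$ with $|b|\ge b_0$ we then have $\|(H_b-1)^{-1}\|\le1$. Thus all real wavenumbers satisfy $|h\beta|<b_0$, and \eqref{inv} holds at $(b,z)=(\pm b_0,1)$.

The zeros of the entire function
\[
D_h(b)=\detf\big(I+K(b,1)\big)
\]
are the numbers $h\beta$. Their orders are the algebraic multiplicities. This follows from the logarithmic residue theorem of Gohberg and Sigal \cite{GS}, since the invertible factors in \eqref{factor} do not change the lengths of Jordan chains. Set
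\[
\psi_h(b)=(2\pi h)^2\log|D_h(b)|,\qquad
\psi(b)=\iint\log\big|\detf\big(I+\sigma(K(b,1))\big)\big| .
\]
The functions $\psi_h$ are subharmonic. By \eqref{schatten} and \eqref{detbound}, they are uniformly bounded above on compact sets. By Proposition~\ref{pr_det},
\begin{equation}\label{two}
\limsup_{h\to0}\psi_h\le\psi\ \text{ on }\C,\qquad \psi_h(\pm b_0)\to\psi(\pm b_0)>-\infty .
\end{equation}

For $b$ in a fixed disk, the integrand defining $\psi$ is subharmonic and bounded above. For large $|\xi|$ it is harmonic and $O(|\xi|^{-4})$. Hence $\psi$ is subharmonic, and $\Delta\psi$ can be computed under the integral sign. Taking symbols in \eqref{factor} gives
\[
(A(\xi,b)-Q)\,\sigma(W)=\sigma(G)\big(I+\sigma(K)\big).
\]
The determinants of $\sigma(W)$ and $\sigma(G)$ are non-zero and independent of $b$. Therefore
\begin{equation}\label{riesz}
\frac{\Delta\psi}{2\pi}=\nu,\qquad \frac{\Delta\psi_h}{2\pi}=\nu_h:=(2\pi h)^2\sum_\beta\delta_{h\beta}.
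\end{equation}

We use the following compactness theorem \cite[Theorem~4.1.9]{Ho}. Let a sequence of subharmonic functions on $\C$ be locally uniformly bounded above, and bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. The pointwise upper limit of that subsequence does not exceed this function anywhere, and equals it almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{pr_model}, $\nu$ is supported in $J\cup\i\R$, where $J$ is a compact real interval symmetric about $0$. Increase $b_0$ so that $b_0\notin J$. The sets
\[
U_\pm=\{b:\ \pm\operatorname{Re}b>0\}\setminus J
\]
are open and connected, they contain $\pm b_0$, and $\psi$ is harmonic in them.

By \eqref{two}, every sequence $h\to0$ has a subsequence along which $\psi_h$ converges in $L^1_{\rm loc}$ to a subharmonic function $\psi_*$. Again by \eqref{two}, $\psi_*\le\psi$ almost everywhere and $\psi_*(\pm b_0)\ge\psi(\pm b_0)$. The function $\psi_*-\psi$ is subharmonic in $U_\pm$. By the sub-mean value inequality it is non-positive at every point there, so it attains its maximum $0$ at $\pm b_0$. Hence it vanishes in $U_\pm$.

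The complement of $U_+\cup U_-$ has measure zero, so $\psi_h\to\psi$ in $L^1_{\rm loc}(\C)$. By \eqref{riesz}, the positive measures $\nu_h$ converge to $\nu$ as distributions, and hence on $C_c(\C)$. This is the assertion.
\end{proof}

\subsection{The dispersion curves and their slopes at the crossings}
For real $b$, let $n_h(b)$ be the number of eigenvalues of $H_b$ in $(0,1]$. Thus $n_h(0)=M(\omega)$ and $n_h(\pm b_0)=0$.

\begin{prop}\label{pr_weyl}
Fix $b\in\R$. The non-zero spectrum of $H_b$ consists of isolated eigenvalues of finite multiplicity, and
\[
(2\pi h)^2n_h(b)\to V(b),\qquad h^2\dim\ker(H_b-1)\to0 .
\]
\end{prop}

\begin{proof}
For $z=\pm\i$, \eqref{inv} applies. So $(I+K)^{-1}\in I+\K$, and
\[
L(b,z)^{-1}=W(I+K)^{-1}G^{-1}\equiv\Pi G^{-1}=-z^{-1}(\Pi Q\Pi)^{-1}\Pi\pmod\K ,
\]
where the last inverse is taken on $\Ran\Pi$. In particular $(H_b\mp\i)^{-1}\in\A$, with symbols $(\eta_b\mp\i)^{-1}$. By the Stone--Weierstrass theorem, $g_0(H_b)\in\A$ and has symbol $g_0(\eta_b)$ for every $g_0\in C_c(\R)$.

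The right-hand side above is odd in $z$. Adding the two resolvents, we find that $H_b(H_b^2+1)^{-1}\in\K$. Every $g\in C_c(\R\setminus0)$ has the form $(t/(t^2+1))^4g_0(t)$. Hence $g(H_b)$ is of trace class, and by Proposition~\ref{pr_trace},
\[
(2\pi h)^2\tr g(H_b)\to\iint\tr g(\eta_b).
\]
The limiting measure has no atom at $1$. It remains to show that the eigenvalues in $(0,\delta]$ are negligible as $\delta\to0$. If $b\ne0$, there are none for small $\delta$, by \eqref{gap}.

Let $b=0$. Take $u$ in the spectral subspace of $H_0$ for $(0,\delta]$, and put $w=\Pi'Q^{-1/2}u$. Then
\[
\|u\|=\dist(u,\ker H_0)\le\|Q\|^{1/2}\|w\|,\qquad \|hPw\|\le\delta\|Q\|\,\|w\| .
\]
By the min-max principle and (H2), that subspace has dimension at most $C(1+\delta^2h^{-2})$.
\end{proof}

The next proposition is the classical relation between the flux (the Krein signature), the group velocity and the Jordan chains. We regard $\kappa_\pm$ and $\kappa_0$ as functions of $b=h\beta$.

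\begin{prop}\label{pr_cross}
Fix $0<b_1<b_2$. For small $h$,
\[
-\sum_{b_1\le b\le b_2}(\kappa_-+\kappa_0)\le n_h(b_1)-n_h(b_2)\le\sum_{b_1\le b\le b_2}(\kappa_++\kappa_0).
\]
The same holds for $n_h(-b_1)-n_h(-b_2)$, with the sums taken over $[-b_2,-b_1]$. The algebraic multiplicity of a real wavenumber $\beta\neq0$ is at least $\kappa_++\kappa_-+2\kappa_0$.
\end{prop}

\begin{proof}
By \eqref{gap}, no eigenvalue of $H_b$ enters or leaves $(0,1]$ through $0$ while $b\in[b_1,b_2]$. So $n_h$ is locally constant away from the finitely many points where $1$ is an eigenvalue.

By Rellich's theorem, the eigenvalues passing through $1$ at such a point are analytic functions of $b$. Their derivatives there are the eigenvalues of the compression of $Q^{-1/2}A_3Q^{-1/2}$ to $\ker(H_b-1)$; see \cite[Chapter~VII]{Ka}. Thus $\kappa_+$ of the derivatives are positive, $\kappa_-$ are negative and $\kappa_0$ vanish. A branch can leave $(0,1]$ only if its derivative is non-negative, and can enter only if its derivative is non-positive. This proves the inequalities. For negative $b$ we argue in the same way, moving away from the origin.

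Let $u_0$ belong to the null space of the flux form on $\ker L(b,1)$. Then $A_3u_0\perp\ker L(b,1)$. Since $L(b,1)$ is self-adjoint and Fredholm, the equation $L(b,1)u_1=-A_3u_0$ has a solution. Hence $\kappa_0$ independent eigenvectors begin Jordan chains of length at least two.
\end{proof}

\subsection{Counting the real wavenumbers and the proof of Theorem~\ref{thm1}}
Assume that we are in the isotropic case. The interval $[-b_0,b_0]$ is compact, so Theorem~\ref{thm2} and Proposition~\ref{pr_model} give
\begin{equation}\label{upper}
\limsup_{h\to0}\,(2\pi h)^2N^{\rm alg}(\omega)\le\nu([-b_0,b_0])=2V(0).
\end{equation}
Next, apply Proposition~\ref{pr_cross} with $b_1=\delta$ and $b_2=b_0$, on both half-axes. By Proposition~\ref{pr_weyl}, after letting $\delta\to0$ we get
\begin{equation}\label{lower}
\liminf_{h\to0}\,(2\pi h)^2\sum_{b\ne0}(\kappa_++\kappa_0)\ge2V(0).
\end{equation}
The last statement of Proposition~\ref{pr_cross} implies
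\[
\sum_{b\ne0}(\kappa_++\kappa_0)+\sum_{b\ne0}(\kappa_-+\kappa_0)\le N^{\rm alg}(\omega).
\]
By \eqref{upper} and \eqref{lower}, the second sum is $o(h^{-2})$. Then \eqref{lower} holds for $N^+$ alone. Since $N^+\le N\le N^{\rm alg}$, each of the three equals
\[
2V(0)(2\pi h)^{-2}+o(h^{-2})=\frac{\omega^2}{2\pi}\int_\Omega\sum_jc_j^{-2}\,\d x+o(\omega^2).
\]
By Proposition~\ref{pr_weyl} with $b=0$, so does $2M(\omega)$. \qed

\begin{remark}
Fix $R\ge b_0$ and $\theta<\pi/2$. The estimate \eqref{upper} also holds for the compact set of all $b$ with $|b|\le R$ and $|\operatorname{Im}b|\le|\operatorname{Re}b|\tan\theta$, whose $\nu$-measure is again $2V(0)$. Hence only $o(\omega^2)$ of the wavenumbers with $\beta/\omega$ in this set are non-real.
\end{remark}

\section{The Maxwell and the elastic systems}\label{sec_ver}

It remains to verify (H1)--(H4). These do not involve the medium. In both problems,
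\[
A(\zeta)=\begin{pmatrix}0&B(\zeta)^*\\B(\zeta)&0\end{pmatrix},\qquad
P+\beta A_3=\begin{pmatrix}0&B_\beta^*\\B_\beta&0\end{pmatrix}\quad(\beta\in\R),
\]
where $B_\beta=B(-\i\partial_1,-\i\partial_2,\beta)$ is a closed operator whose domain does not depend on $\beta$. Then $P$ is self-adjoint and (H1) holds. The non-zero spectrum of $P$ consists of the numbers $\pm\sqrt t$, where $t$ runs over the non-zero spectrum of $B_0^*B_0$.

Write $B_3=B(0,0,1)$ for the coefficient of $\beta$. Since $\ker B_0^*=(\Ran B_0)^\perp$, (H3) holds if $B_3$ maps a subspace of finite codimension in $\ker B_0$ into $\Ran B_0$. Finally, (H4) follows from
\begin{equation}\label{coerc}
\|B_\beta w\|\ge c|\beta|\dist(w,\ker B_\beta),\qquad|\beta|\ge\beta_0 .
\end{equation}

\subsection{The Maxwell system}
Here $u=(E,H)$, $Q=\diag(\varepsilon I,\mu I)$ and $B(\zeta)E=\zeta\times E$, so $A(\zeta)$ has rank four. The domain of $B_\beta$ consists of the fields $E=(E',E_3)\in H_0(\curl;\Omega)\times H_0^1(\Omega)$.

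We have $\|B_0E\|^2=\|\curl E'\|^2+\|\nabla E_3\|^2$. The adjoint of $\curl$ on $H_0(\curl;\Omega)$ is the rotated gradient on $H^1(\Omega)$. So the non-zero spectrum of $B_0^*B_0$ consists of the positive Neumann and Dirichlet eigenvalues of $-\Delta$ in $\Omega$, and (H2) is the classical Weyl law.

The fields $(\nabla\phi,0)$ with $\phi\in H_0^1(\Omega)$ have finite codimension in $\ker B_0$, equal to the number of holes in $\Omega$. They satisfy $B_3(\nabla\phi,0)=-\i B_0(0,0,\phi)$, which proves (H3).

Let $\beta\ne0$. Given $E$, put $\phi=E_3/(\i\beta)$. Then $\nabla_\beta\phi\in\ker B_\beta$, and $E-\nabla_\beta\phi$ has the form $(F,0)$. Since
\[
\|B_\beta E\|^2=\|\curl F\|^2+\beta^2\|F\|^2,
\]
\eqref{coerc} holds with $c=1$.

\subsection{The elastic system}
Here $u=(v,-\tau)$, $Q=\diag(\rho I,\mathcal C^{-1})$ and $B(\zeta)v=\sym(\zeta\otimes v)$. Symmetric matrices carry the Frobenius norm, and $A(\zeta)$ has rank six. The domain of $B_\beta$ is $\{v\in H^1(\Omega;\C^3):v|_\Gamma=0\}$. Korn's inequality in $\Omega\times(0,1)$, applied to $e^{\i\beta x_3}v$, gives
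\begin{equation}\label{korn}
\|\nabla v\|+|\beta|\,\|v\|\le C\big(\|B_\beta v\|+\|v\|\big),\qquad\beta\in\R .
\end{equation}
Thus $B_\beta$ is closed and \eqref{coerc} holds. Moreover, $B_0^*B_0$ has compact resolvent. In particular $\ker B_0$ is finite dimensional, which proves (H3).

Condition (H2) is the known Weyl law for $B_0^*B_0$; we include a short proof. Let $F=\mathbf 1_{[0,1]}(h^2B_0^*B_0)$, which is a diagonal block of $\mathbf 1_{[-1,1]}(hP)$. By \eqref{korn}, unit vectors in $\Ran F$ are $O(h^{-1})$ in $H^1(\Omega)$. By interpolation, their extensions by zero are $O(h^{-1/4})$ in $H^{1/4}(\R^2)$, because $\Omega$ is Lipschitz. Take $T_h=F$ in \eqref{planch} and sum over an orthonormal basis of $\Ran F$. We find that the region $|\xi|>R$ contributes at most $CR^{-1/2}$ times the whole integral. By Proposition~\ref{pr_symb}(a), which used only (H1), the contribution of $|\xi|\le R$ converges to $\iint_{|\xi|\le R}\tr\sigma(F)$. Letting $R\to\infty$, we obtain
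\[
(2\pi h)^2\rank F\to\iint\tr\sigma(F),
\]
and (H2) follows.

\section{Backward modes are not always rare}\label{sec_aniso}

Now let $\varepsilon,\mu$ or $\mathcal C$ be arbitrary bounded, measurable, uniformly positive symmetric tensors. The functions $\psi_h$ of Section~\ref{sec_det} are still locally bounded above and bounded below at $b_0$. By Jensen's formula, $N^{\rm alg}(\omega)=O(\omega^2)$ for every such medium. The relation $N\sim2M$, however, can fail.

Consider the homogeneous, transversely isotropic elastic medium with $\rho=1$ and
\begin{equation}\label{medium}
\mathcal Ce:\bar e=|\tr e|^2+4|e_{13}|^2+4|e_{23}|^2+\tfrac1{100}|e|^2 .
\end{equation}

\begin{prop}
For the medium \eqref{medium}, and for every $\Omega$ and $\Gamma$,
\[
\liminf_{\omega\to\infty}\frac{N(\omega)-N^+(\omega)}{\omega^2}>\frac{|\Omega|}4,\qquad
\liminf_{\omega\to\infty}\frac{N(\omega)-2M(\omega)}{\omega^2}>\frac{|\Omega|}2 .
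\]
\end{prop}

\begin{proof}
The squares of the positive eigenvalues of $\eta_b$ are the eigenvalues of the form
\[
|\xi\cdot v'+bv_3|^2+|bv'+\xi v_3|^2+\tfrac1{100}|\sym(\zeta\otimes v)|^2,\qquad v=(v',v_3)\in\C^3 .
\]
In particular $V$ is even. Without the last term, the eigenvalues are $b^2$ and $(|\xi|\pm b)^2$. The last term raises each of them by at most $|\zeta|^2/100$.

For $b=2$, at most one eigenvalue is $\le1$, and only when $1\le|\xi|\le3$. For $b=3$, one eigenvalue is $\le1$ whenever $2.2\le|\xi|\le3.8$. Hence $V(2)\le8\pi|\Omega|$ and $V(3)\ge9.6\pi|\Omega|$, so
\[
\gamma:=V(3)-V(2)\ge1.6\pi|\Omega| .
\]
Propositions~\ref{pr_weyl} and~\ref{pr_cross} on $[2,3]$ and $[-3,-2]$ give
\[
\liminf_{h\to0}\,(2\pi h)^2(N-N^+)\ge2\gamma .
\]
Now take $b_0>3$, and apply them on $[\delta,2]$, $[2,3]$, $[3,b_0]$ and on the reflected intervals. The wavenumbers at the common endpoints are counted twice, but they contribute $o(h^{-2})$. Letting $\delta\to0$, we get
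\[
\liminf_{h\to0}\,(2\pi h)^2N\ge2\big(V(0)-V(2)+\gamma+V(3)\big)=2V(0)+4\gamma .
\]
Since $(2\pi h)^2M\to V(0)$ and $1.6/\pi>1/2$, both claims follow.
\end{proof}

We do not know whether $N(\omega)/\omega^2$ has a limit for every anisotropic medium.

\end{document}
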